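# Selling Data to a Multidimensional Agent with Endogenous Information

Claude

*Autonomous unpublished manuscript*

## Abstract

A data broker sells experiments to an agent who can keep learning at her own expense. The agent has any number of independent private parameters, such as her stakes in different decisions and her costs of using different sources, and her losses are concave in them. We determine exactly which distributions let one price for full information earn a fixed share of the optimal revenue, uniformly over dimensions, decision problems and learning technologies. The answer is given by an index $\gamma\in[0,1]$ of a one-dimensional distribution. One price earns a $\gamma/(1+\gamma)$ share, and this is tight for every $\gamma$. If $\gamma=0$, no menu of bounded size guarantees any share. Regular distributions have index one, so the guarantee of one half holds in every dimension. For arbitrary valuations that add across independent tasks, and under standard conditions on costs, we show that either one price or a menu designed for single-task agents is approximately optimal.

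## 1 Introduction

A firm that buys data rarely has only one use for it. The same consumer records inform its prices, its advertising and its credit decisions, and a report prepared for one purpose leaks information about the others. The firm can also run surveys or consult other sources after reading the report. The broker knows neither how much is at stake in each decision nor what these alternatives cost. He faces a multidimensional screening problem in which the buyer's own learning determines both the value of each product and the outside option. Since this problem contains that of selling several goods, a general explicit solution is not to be expected. The practical question is when he can do without one and post a single price for everything he knows.

Li (2022) gave a first answer. In his model, one private number multiplies the value of information, its distribution is regular, and the cost of learning is public and satisfies a sequential learning condition. A price for full information then earns half of the optimal revenue. The proof rests on a closed form for the optimal mechanism, and the case of general valuations is left open.

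In this paper, we bound the optimal revenue without finding the optimal mechanism. The agent may have any number of independent private parameters, which affect her payoffs and her learning costs. Her loss relative to full information is assumed to be concave in these parameters. We place no other restriction on how her decisions overlap or on how she can learn.

We associate an index $\gamma\in[0,1]$ with each one-dimensional distribution. If all parameters have index at least $\gamma>0$, and $w$ is the agent's willingness to pay for full information, then

$$\mathrm{OPT}\le\int_0^\infty \Pr[w>t]^{1+\gamma}\,dt\le\Big(1+\frac1\gamma\Big)\mathrm{PP}.$$

Here OPT is the optimal revenue and PP is the revenue of the best price for full information. The factor is tight for every $\gamma$. Regular distributions have index one, so Li's guarantee survives without loss in any dimension, with private costs, and without the sequential learning condition.

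The index also marks the exact boundary of the result. A distribution has positive index if and only if its monopoly revenue is finite and it does not pile up at zero, in a sense made precise below. For every other distribution, menus of any bounded size can earn an arbitrarily small share of the optimum. Thus regularity secures the constant one half, but is far from necessary for approximate optimality.

Finally, we turn to valuations with no concavity. A single price then has no guarantee, even for a uniform type. We show that this failure involves only one decision at a time. Suppose that the agent has many independent tasks with arbitrary valuations and distributions, and that her costs satisfy two standard conditions. Then the broker either earns a constant share from one price, or nearly attains the optimum by treating her as if she had only her main task.

### 1.1 Related Work

Bergemann, Bonatti and Smolin (2018) study menus of experiments for a buyer with exogenous private beliefs. In that model, Bergemann, Cai, Velegkas and Zhao (2022) show that pricing full information has no constant guarantee. Kuwahara, Shimizu and Yago (2026) characterize when it is exactly optimal for a buyer with private beliefs and payoffs. Like us, they measure losses relative to full information. The buyer cannot learn on her own in these papers. Our timeline is that of Li (2022).

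The closest result for physical goods is due to Huang (2026). For an additive buyer with independent regular values, he bounds the optimal revenue by that of a two-bidder second-price auction for the grand bundle. This makes bundling a tight 2-approximation and settles a question of Beyhaghi et al. (2025). His inequality is our case $\gamma=1$ with regular distributions, additive values and no outside learning. We go beyond it in two ways. Our benchmark is the net value $w$, which is nonlinear and can be far below the gross value. We also treat all marginal distributions, with necessary and sufficient conditions. Feng and Jin (2024) study other relaxations of regularity in single-parameter auctions.

Our result for general valuations follows the approach of Babaioff, Immorlica, Lucier and Weinberg (2020), Rubinstein and Weinberg (2018) and Cai, Devanur and Weinberg (2016), who separate a buyer's exceptional items from the rest. Here the tasks need not correspond to separately saleable items.

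The product inequality in Lemma 3 is a special case of a result of Latała and Oleszkiewicz (2000). Our lower bounds use geometrically separated scales, as in Hart and Nisan (2017). Other borrowed tools are credited where they appear.

## 2 Model

A state $\omega$ is drawn from a common prior $D$ on a finite set $\Omega$. An experiment maps states to distributions over a countable set of signals. We write $\mu\sim\sigma|D$ for the posterior induced by experiment $\sigma$, and $\sigma^N$ for the null experiment.

The agent privately knows her type $\theta=(\theta_1,\dots,\theta_d)$. The coordinates $\theta_j\sim F_j$ are independent of each other and of the state. Her payoff $V(\mu,\theta)$ is convex in her final belief $\mu$. She has a set $\hat\Sigma$ of her own experiments, and running $\hat\sigma$ at belief $\mu$ costs $C(\hat\sigma,\mu,\theta)\ge0$. The null experiment is available and free. The timeline is as follows.

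1. The broker commits to a menu of experiments with nonnegative prices.
2. The agent buys one entry or declines, and observes the signal.
3. She runs an experiment from $\hat\Sigma$, pays its cost, and receives the payoff of her final belief.

We measure payoffs from the full-information level. The agent's *regret* at belief $\mu$ is

$$\ell(\mu,\theta)=\mathbf E_{\omega\sim\mu}[V(\delta_\omega,\theta)]-V(\mu,\theta)\ge0,$$

and her *loss* from buying $\sigma$ is

$$L_\sigma(\theta)=\mathbf E_{\mu\sim\sigma|D}\Big[\inf_{\hat\sigma\in\hat\Sigma}\big\{\mathbf E_{\hat\mu\sim\hat\sigma|\mu}[\ell(\hat\mu,\theta)]+C(\hat\sigma,\mu,\theta)\big\}\Big].$$

She minimizes loss plus price. Full information has zero loss, so her willingness to pay for it is $w(\theta)=L_{\sigma^N}(\theta)$.

**Definition 1.** A mechanism assigns an experiment $\pi(\theta)$ and a measurable price $p(\theta)\ge0$ to each type. It is *incentive compatible and individually rational* if, for all types $\theta,\theta'$,

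$$L_{\pi(\theta)}(\theta)+p(\theta)\le\min\{L_{\pi(\theta')}(\theta)+p(\theta'),\ w(\theta)\}.$$

Let OPT be the supremum of $\mathbf E[p(\theta)]$ over these mechanisms, and let $\mathrm{PP}=\sup_{t\ge0}t\Pr[w(\theta)\ge t]$. Except in Section 5, we make the following assumption.

**Assumption 1 (concave losses).** Types lie in $\mathbb R_+^d$. The functions $\ell(\mu,\cdot)$ and $C(\hat\sigma,\mu,\cdot)$ are nonnegative and concave on all of $\mathbb R^d_+$.

Expectations and infima preserve these properties, so each $L_\sigma$ is nonnegative and concave. Any such function on $\mathbb R_+^d$ is also nondecreasing.

**Example 1 (several decisions).** Let $V(\mu,\theta)=\sum_j\theta_jv_j(\mu)$ with each $v_j$ convex. We call these valuations *linear*. All the decisions may depend on the same state. Li's linear valuations are the case $d=1$.

**Example 2 (private losses).** Action $a$ in state $\omega$ causes a nonnegative loss that is concave in $\theta$, and in each state some action causes no loss. Regret is then a minimum of concave functions. It is generally nonlinear, since different types act differently at the same belief.

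**Example 3 (private costs).** The cost may be $\sum_j\theta_jC_j(\hat\sigma,\mu)$, where $C_j\ge0$ measures the use of resource $j$.

Stakes and costs may also be correlated through nonnegative linear combinations of independent factors. In that case we take the factors as the type.

## 3 Optimal Revenue

For a distribution $F$ on $\mathbb R_+$, let $X\sim F$ and $q(t)=\Pr[X\ge t]$.

**Definition 2.** The *index* $\gamma(F)$ is the largest $\gamma\in[0,1]$ such that

$$b\,q(b)\le\int_0^b q(t)^{1+\gamma}\,dt\qquad\text{for all }b>0.\tag{1}$$

The inequality always holds at $\gamma=0$, and its right side is continuous and nonincreasing in $\gamma$. Hence the index is well defined. It does not change when $X$ is rescaled. At $\gamma=1$, condition (1) compares the price $b$ with a second-price auction between two bidders whose values are capped at $b$.

**Lemma 1.** The index is one if $F$ is regular, or if $F$ is supported on an interval $[a,2a]$. If $F$ has a density lying between $m>0$ and $M$ on a compact interval that supports it, the index is at least $m/M$.

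Our first result says that this one-dimensional condition controls all multidimensional mechanisms. Proofs for this section are in Appendix A.

**Theorem 1.** Fix $F_1,\dots,F_d$ and $\gamma\in(0,1]$. The inequality

$$\mathrm{OPT}\le\int_0^\infty\Pr[w(\theta)>t]^{1+\gamma}\,dt\tag{2}$$

holds for every prior, valuation and learning technology satisfying Assumption 1 if and only if $\gamma(F_j)\ge\gamma$ for all $j$.

To see the idea, let $g(\theta)$ be the agent's total expense, that is, her price plus her loss. The broker can make $g$ rise with the type only by leaving the agent with a loss, and losses bring him no revenue. Condition (1) says how much loss is needed to create a given amount of dispersion in $g$ along one coordinate. Concavity makes the required losses add across coordinates, while independence makes dispersion at most add. Revenue is therefore at most the mean of $g$ minus its dispersion. This difference is monotone in $g$, and $g\le w$.

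For $\gamma=1$, the right side of (2) is $\mathbf E[\min\{w(\theta),w(\theta')\}]$ for two independent types. Thus index one is necessary and sufficient for the comparison of Bulow and Klemperer (1996) to hold in every instance: auctioning full information between two agents earns at least as much as optimally screening one.

**Remark.** The proof of (2) uses only that each option has a finite, nonnegative, concave loss and a nonnegative payment. It therefore applies to infinite state and signal spaces whenever losses are well defined. It also applies to protocols that interleave signals, nonnegative payments and the agent's learning. An option is then a complete plan of the agent, whose expected payment does not depend on her type.

## 4 Pricing for Full Information

Theorem 1 gives a sharp guarantee for each value of the index. Proofs for this section are in Appendix B.

**Theorem 2.** Under Assumption 1, if $\gamma(F_j)\ge\gamma>0$ for all $j$, then

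$$\mathrm{PP}\ge\frac{\gamma}{1+\gamma}\,\mathrm{OPT}.$$

For every $\gamma\in(0,1]$ this constant is the best possible, even with $d=1$ and linear valuations.

By Lemma 1, independent regular parameters give one half in every dimension. Every continuous positive density on a compact interval gives a guarantee that does not depend on the dimension, whether or not it is regular.

We next show that no further distributions have such a guarantee. An *$F$-instance* is an instance satisfying Assumption 1, of any dimension, in which each coordinate has distribution $F$. The coordinates may have very different importance, since scale factors can be absorbed into $V$ and $C$.

**Theorem 3.** Let $F$ be any distribution on $\mathbb R_+$ other than the point mass at zero. The following are equivalent.

1. For some $c>0$, every $F$-instance has $\mathrm{PP}\ge c\cdot\mathrm{OPT}$.
2. For some $c>0$ and some integer $m$, in every $F$-instance the supremum of revenue over menus with at most $m$ entries is at least $c\cdot\mathrm{OPT}$.
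3. $\gamma(F)>0$.
4. Both of the following hold:
   - (a) $\sup_b b\,q(b)<\infty$;
   - (b) for some $\eta>0$, $\ \mathbf E[X\mathbf 1\{X<b\}]\ge\eta\, b\Pr[X<b]$ for all sufficiently small $b>0$.

The equivalence remains true if statements 1 and 2 are restricted to linear valuations and public costs that do not depend on beliefs.

Condition (b) holds if $X$ is bounded away from zero, or if $\Pr[X<b]$ is asymptotic to a multiple of a positive power of $b$. It fails if there is an atom at zero, or if $\Pr[X<b]=1/\log(1/b)$ near zero.

The need for (b) appears only when the features of the model are combined. Let each stake be $0$ or $1$ with equal probability, and let valuations be linear. If $d=1$, the price $w(1)$ earns at least half of $\mathbf E[w]$, whatever the technology. If the agent cannot learn, then $w$ is symmetric about its mean, and the price $\mathbf E[w]$ does the same in every dimension. With both many dimensions and endogenous learning, no guarantee remains. An agent who can cheaply resolve most of her uncertainty needs the broker only when many stakes are high at once, and he can charge separately for different rare events of this kind.

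The index decides whether a guarantee exists for each $F$, and it gives the best constant for each class $\{F:\gamma(F)\ge\gamma\}$. We do not determine the best constant for each individual distribution.

## 5 General Valuations

Without a restriction on valuations, the question left open by Li has a negative answer. Let $\theta$ be uniform on $[0,1]$, let the state consist of $n$ independent fair bits, and suppose that the agent cannot learn. Guessing bit $k$ incorrectly costs her $2^{k+1}$ if $\theta\ge1-2^{-k}$, and nothing otherwise. Charging $2^k$ for bit $k$ earns $n$, whereas $\mathrm{PP}<2$. So regularity and monotone regret together are not enough.

We now identify what must be added to the single price. In this section, $\theta_j$ has an arbitrary distribution on a finite set $\Theta_j$, and

$$V(\mu,\theta)=\sum_{j=1}^dV_j(\mu,\theta_j),$$

where each $V_j$ is convex in $\mu$ and otherwise arbitrary. We call the summands *tasks*. Assumption 1 is replaced by the following.

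**Assumption 2.** The cost $C(\hat\sigma,\mu)$ does not depend on the type and is concave in $\mu$. A feasible experiment followed by a feasible experiment chosen according to its signal is again feasible, and costs at most the expected sum of the two costs.

The second part is the sequential learning condition of Bloedel and Zhong (2020), which Li also imposes. Both parts hold for the Shannon entropy cost and for repeated sampling at a fixed cost per sample.

For $S\subseteq[d]$, let $L^S_\sigma$ be the loss of an agent who has only the tasks in $S$, and let $w_S=L^S_{\sigma^N}$. The *main task* $j^*(\theta)$ is the least index that minimizes $w_{[d]\setminus\{j\}}(\theta)$. The *single-task agent* has type $(j^*,\theta_{j^*})$ and cares only about that task. She has at most $\sum_j|\Theta_j|$ types, while the actual agent has $\prod_j|\Theta_j|$.

Let $\mathrm{OPT}_1$ be the optimal revenue from the single-task agent. Let DR be the supremum of revenue from the actual agent over *discounted single-task menus*. These are obtained by taking a mechanism for the single-task agent and multiplying all its prices by a common factor in $[0,1]$.

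**Theorem 4.** Under Assumption 2,

$$\big|\sqrt{\mathrm{OPT}}-\sqrt{\mathrm{OPT}_1}\big|\le2\sqrt{\mathrm{PP}}\qquad\text{and}\qquad\sqrt{\mathrm{DR}}\ge\sqrt{\mathrm{OPT}}-4\sqrt{\mathrm{PP}}.$$

In particular, $\max\{\mathrm{PP},\mathrm{DR}\}\ge\mathrm{OPT}/25$, and $\mathrm{DR}/\mathrm{OPT}\to1$ whenever $\mathrm{PP}/\mathrm{OPT}\to0$.

Thus $\sum_j|\Theta_j|$ menu entries suffice for a constant approximation, however much the tasks overlap. Appendix C gives the proof and shows that this number of entries is necessary up to a constant factor. We do not claim that 25 is tight.

## 6 Applications

**Error minimization.** The state is a Gaussian vector with any covariance matrix. The agent estimates several linear functions of it and has a private weight on each squared error. She can sample adaptively from several noisy sources, each at a private cost per sample. If the weights and costs are independent and regular, one price for the state earns half of the optimal revenue.

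**Classification.** In the model of Kuwahara, Shimizu and Yago (2026), a type is a matrix of probability-weighted losses $x_{\omega a}\ge0$, and

$$L_\sigma(x)=\sum_s\min_a\sum_\omega\sigma(s|\omega)x_{\omega a}.$$

This function is concave. If the entries are nonnegative linear combinations of independent factors of index at least $\gamma$, one price earns a $\gamma/(1+\gamma)$ share, for any numbers of states and actions.

**Goods with an outside market.** An additive buyer can supplement her purchase from a monopolist by buying from a fixed rival menu. Her loss is the minimum, over that menu, of the rival's price plus the value of the goods she still lacks. The grand bundle has zero loss. By the remark in Section 3, pricing it earns a $\gamma/(1+\gamma)$ share against any rival menu, when values are independent with index at least $\gamma$.

## A Optimal Revenue

Fix $\gamma\in(0,1]$, and write

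$$I(u)=u-u^{1+\gamma},\qquad e(b)=\mathbf E[X\mathbf 1\{X<b\}].$$

Since $\int_0^bq=\mathbf E[\min\{X,b\}]=e(b)+b\,q(b)$, inequality (1) at $b$ is equivalent to

$$e(b)\ge\int_0^bI(q(t))\,dt.\tag{3}$$

Concavity of $I$ gives $I(u)\le\gamma(1-u)$. Hence (3) holds whenever

$$e(b)\ge\gamma\,\mathbf E[(b-X)^+].\tag{4}$$

**Proof of Lemma 1.** It suffices to consider $b$ with $q(b)>0$.

For regular $F$ we use the geometric argument of Dhangwatnotai, Roughgarden and Yan (2015). Let $Q(u)=\sup\{t:q(t)\ge u\}$. Regularity says that $uQ(u)$ is concave. Thus $u\min\{Q(u),b\}$ is nonnegative and concave, and equals $b\,q(b)$ at $u=q(b)$. The area under it is at least half of this height, so

$$\int_0^bq(t)^2dt=2\int_0^1u\min\{Q(u),b\}\,du\ge b\,q(b).$$

If the support lies in $[a,2a]$, then $X\ge b-X$, which gives (4) with $\gamma=1$.

Finally, suppose that the density lies between $m$ and $M$ on an interval with left endpoint $a$. Then $e(b)\ge m((b-a)^+)^2/2$ and $\mathbf E[(b-X)^+]\le M((b-a)^+)^2/2$. This gives (4) with $\gamma=m/M$. ∎

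The next lemma bounds the loss along one coordinate.

**Lemma 2.** Suppose that $X>0$ almost surely and that (1) holds. Let $\varphi:(0,\infty)\to[0,M]$ be concave and nondecreasing, with right derivative $\varphi'_+$. Then

$$\mathbf E[X\varphi'_+(X)]\ge\int_0^MI(\Pr[\varphi(X)>t])\,dt.$$

*Proof.* The function $\varphi'_+$ is right-continuous and decreases to zero. So $\varphi'_+(x)=\nu((x,\infty))$ for a measure $\nu$ on $(0,\infty)$. By Tonelli's theorem and (3),

$$\mathbf E[X\varphi'_+(X)]=\int e(b)\,\nu(db)\ge\int_0^\infty I(q(s))\varphi'_+(s)\,ds.$$

For some $s^*\in[0,\infty]$, the function $\varphi$ is strictly increasing on $(0,s^*)$ and constant afterwards. For almost every $s<s^*$ we have $q(s)=\Pr[\varphi(X)>\varphi(s)]$. Substituting $t=\varphi(s)$ gives the claimed integral over $(\varphi(0+),\sup\varphi)$. Below and above this interval the probability is one or zero, and $I$ vanishes. ∎

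The next lemma is the indicator case of the subadditivity inequality of Latała and Oleszkiewicz (2000). We include a direct proof.

**Lemma 3.** If $\theta_1,\dots,\theta_d$ are independent, then every event $K$ determined by $\theta$ satisfies

$$I(\Pr[K])\le\sum_{j=1}^d\mathbf E\big[I(\Pr[K\mid\theta_{-j}])\big].$$

*Proof.* The case $d=1$ is an equality. For $d>1$, put $a=\Pr[K]$, $f=\Pr[K\mid\theta_d]$ and $h=\Pr[K\mid\theta_{-d}]$. Then

$$\mathbf E[I(f)]+\mathbf E[I(h)]=\mathbf E[\mathbf 1_K(2-f^\gamma-h^\gamma)]\ge a-\mathbf E[\mathbf 1_K(fh)^\gamma],$$

because $(1-f^\gamma)(1-h^\gamma)\ge0$. The variables $f$ and $h$ are independent with mean $a$, so Hölder's inequality gives

$$\mathbf E[\mathbf 1_K(fh)^\gamma]\le a^{1-\gamma}\,\mathbf E[fh]^\gamma=a^{1+\gamma}.$$

Thus $I(a)\le\mathbf E[I(f)]+\mathbf E[I(h)]$. The second term is the summand for $j=d$. For each fixed $\theta_d$, the induction hypothesis bounds $I(f)$ by the conditional expectation of the other summands. ∎

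All lower bounds in Sections 3 and 4 come from one family of instances.

**Lemma 4.** For $k=1,\dots,n$, let $J_k\subseteq[d]$ be nonempty, let $\nu_k\ge0$ and $b_k>0$, and put $Z_k=\min\{b_k,\min_{j\in J_k}\theta_j\}$. There is an instance with linear valuations and public, belief-independent costs in which

$$w=\sum_k\nu_kZ_k,\qquad\mathrm{OPT}\ge\sum_k\nu_kb_k\Pr[Z_k=b_k].$$

*Proof.* The state consists of independent fair bits $\omega_{kj}$ with $j\in J_k$. Call the bits with first index $k$ *project $k$*. The agent guesses every bit and loses $2\nu_k\theta_j$ for a wrong guess of $\omega_{kj}$.

Her experiment specifies one of three choices for each project: see nothing, see all bits except one of her choice for free, or see all bits at cost $\nu_kb_k$. Costs add across projects, and the free option cannot be repeated. When $J_k$ is a singleton, the free option reveals nothing. On her own, she incurs loss $\nu_kZ_k$ in project $k$.

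The broker offers to reveal any set of projects, charging $\nu_kb_k$ for project $k$. The agent's problem separates across projects, and it is optimal for her to buy exactly those with $Z_k=b_k$. ∎

**Proof of Theorem 1.** For necessity, apply Lemma 4 to a single project with $w=\min\{\theta_j,b\}$. Then (2) implies (1) for $F_j$.

For sufficiency, first divide (1) by $b$ and let $b\downarrow0$. This gives $\Pr[\theta_j>0]\le\Pr[\theta_j>0]^{1+\gamma}$, so each coordinate is almost surely zero or almost surely positive. We delete coordinates of the first kind. If none remain, $w$ is almost surely constant and (2) follows from individual rationality. Otherwise $\theta$ lies almost surely in the open orthant.

*Step 1: a bound on each payment.* Fix an incentive compatible and individually rational mechanism. For $z\in\mathbb R_+^d$, let

$$g(z)=\min\Big\{w(z),\ \inf_{\theta'}\big[L_{\pi(\theta')}(z)+p(\theta')\big]\Big\}.$$

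This function is nonnegative, concave and nondecreasing, and it is continuous on the open orthant. It satisfies $g\le w$, and $g(\theta)=L_{\pi(\theta)}(\theta)+p(\theta)$ for every type.

Fix a type $\theta$ in the open orthant. Write $L=L_{\pi(\theta)}$, and let $y$ be a supergradient of $L$ at $\theta$. For all $z$,

$$g(z)\le L(z)+p(\theta)\le g(\theta)+y\cdot(z-\theta).$$

Hence the right partial derivatives satisfy $\partial_j^+g(\theta)\le y_j$. Also $0\le L(0)\le L(\theta)-y\cdot\theta$. Therefore

$$p(\theta)=g(\theta)-L(\theta)\le g(\theta)-\sum_j\theta_j\partial^+_jg(\theta).$$

To keep expectations finite, let $g_M=\min\{g,M\}$. Its right partial derivatives agree with those of $g$ where $g<M$ and vanish elsewhere. Thus

$$p(\theta)\mathbf 1\{g(\theta)<M\}\le g_M(\theta)-\sum_j\theta_j\partial_j^+g_M(\theta).\tag{5}$$

*Step 2: summing over coordinates.* Apply Lemma 2 to $g_M(\cdot,\theta_{-j})$ for each $j$ and $\theta_{-j}$. Then apply Lemma 3 to each event $\{g>t\}$ with $t<M$. We obtain

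$$\sum_j\mathbf E[\theta_j\partial_j^+g_M]\ge\int_0^M\sum_j\mathbf E\big[I(\Pr[g>t\mid\theta_{-j}])\big]dt\ge\int_0^MI(\Pr[g>t])\,dt.$$

Since $\mathbf E[g_M]=\int_0^M\Pr[g>t]\,dt$, taking expectations in (5) gives

$$\mathbf E[p\,\mathbf 1\{g<M\}]\le\int_0^M\Pr[g>t]^{1+\gamma}dt\le\int_0^\infty\Pr[w>t]^{1+\gamma}dt.$$

Monotone convergence as $M\to\infty$ proves (2). ∎

## B Pricing for Full Information

**Proof of Theorem 2.** We may assume that PP is finite. By its definition, $\Pr[w>t]\le\min\{1,\mathrm{PP}/t\}$. Theorem 1 gives

$$\mathrm{OPT}\le\int_0^\infty\min\{1,\mathrm{PP}/t\}^{1+\gamma}dt=(1+1/\gamma)\,\mathrm{PP}.$$

For tightness, let $d=1$, $G(t)=(1+t^\gamma)^{1/\gamma}$ and $q=1/G$. Differentiation shows that $(tq(t))'=q(t)^{1+\gamma}$. So (1) is an equality for all $b$, and this distribution has index exactly $\gamma$. The function $G$ is concave, since $G'(t)=(1+t^{-\gamma})^{1/\gamma-1}$ is nonincreasing.

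Let $w_n$ be the piecewise linear function that is zero at zero, agrees with $G$ at $1/n,2/n,\dots,n$, and is constant afterwards. It is concave and nondecreasing, so it can be written as

$$w_n(t)=\sum_k\nu_k\min\{t,b_k\}\qquad\text{with }\nu_k\ge0.$$

Consider the corresponding instance of Lemma 4. Since $w_n\le G$ and $\Pr[G(X)\ge t]=\min\{1,1/t\}$, we have $\mathrm{PP}\le1$. If $Y$ has survival function $q^{1+\gamma}$, then

$$\mathrm{OPT}\ge\sum_k\nu_kb_kq(b_k)=\sum_k\nu_k\int_0^{b_k}q^{1+\gamma}=\mathbf E[w_n(Y)].$$

As $w_n\to G$ on $(0,\infty)$, Fatou's lemma gives

$$\liminf_n\mathbf E[w_n(Y)]\ge\mathbf E[G(Y)]=\int_0^\infty\min\{1,1/t\}^{1+\gamma}dt=1+1/\gamma.\qquad∎$$

**Proof of Theorem 3.** Statement 3 implies statement 1 by Theorem 2, and statement 1 implies statement 2.

Conversely, an entry with price $t$ is bought only by types with $w\ge t$, so it earns at most PP. A menu with $m$ entries therefore earns at most $m\cdot\mathrm{PP}$, as observed by Bergemann et al. (2022). Hence statement 2 implies statement 1.

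It remains to show that 4 implies 3, and that 1 fails if (a) or (b) fails. The counterexamples will come from Lemma 4, which also proves the last assertion of the theorem. Write $R(b)=b\,q(b)$.

*Statement 4 implies statement 3.* Let $r=\limsup_{b\to\infty}R(b)$, which is finite by (a). We have $r<\mathbf E[X]$. Indeed, either the mean is infinite, or it is finite and positive and then $r=0$. Choose $r'\in(r,\mathbf E[X])$.

Let (b) hold for $b\le b_0$, with $\eta\le1$. Choose $B\ge b_0$ such that $\int_0^Bq>r'$ and $R(b)\le r'$ for all $b\ge B$. For all sufficiently small $\gamma>0$ we have $\int_0^Bq^{1+\gamma}\ge r'$, so (1) holds for $b\ge B$.

For $b_0\le b\le B$,

$$e(b)\ge e(b_0)+b_0\Pr[b_0\le X<b]\ge\eta b_0\Pr[X<b].$$

Together with (b), this shows that for every $b\le B$,

$$e(b)\ge\frac{\eta b_0}{B}\,b\Pr[X<b]\ge\frac{\eta b_0}{B}\,\mathbf E[(b-X)^+].$$

So (4) holds on this range when $\gamma\le\eta b_0/B$. Hence $\gamma(F)>0$.

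*If (a) fails, statement 1 fails.* Fix $n\ge2$. The function $R$ is upper semicontinuous and unbounded, and $q$ tends to zero. We can therefore choose $b_1<\dots<b_n$ such that each $b_k$ maximizes $R$ on $[0,b_k]$, with $R(b_1)>0$ and

$$R(b_{k+1})\ge nR(b_k),\qquad q(b_{k+1})\le q(b_k)/n.$$

Apply Lemma 4 with $d=1$ and $\nu_k=1/R(b_k)$. Then $\mathrm{OPT}\ge n$. Since $w$ is continuous and nondecreasing,

$$\mathrm{PP}\le\sup_t\sum_k\frac{q(t)\min\{t,b_k\}}{R(b_k)}.$$

Term $k$ is at most one. It is at most $1/n$ if $t\le b_{k-1}$ or $t\ge b_{k+1}$. For each $t$, all but at most two terms are of this kind. Thus $\mathrm{PP}\le3$, and $n$ is arbitrary.

*If (b) fails, statement 1 fails.* Fix $b_0>0$ with $a_0=q(b_0)>0$, and fix $n$. Choose $\eta>0$ such that

$$\eta\, n^2(4/a_0)^n\ln(4/a_0)\le1.$$

As (b) fails, there is $b\le b_0$ such that $a=q(b)$ satisfies $e(b)<\eta b(1-a)$. In particular $a_0\le a<1$. Let $m$ be the least positive integer with $a^m\le1/4$, and put $s=a^m$. Then

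$$a_0/4\le s\le1/4,\qquad m(1-a)\le\ln(1/s)\le\ln(4/a_0).$$

Apply Lemma 4 with disjoint sets $J_k$ of size $km$, caps $b_k=b$ and weights $\nu_k=s^{-k}/b$. Since $\Pr[Z_k=b]=s^k$, we have $\mathrm{OPT}\ge n$.

Write $w=A+A'$, where

$$A=\sum_ks^{-k}\mathbf 1\{Z_k=b\},\qquad A'=\sum_k\nu_kZ_k\mathbf 1\{Z_k<b\}.$$

We have $Z_k\mathbf 1\{Z_k<b\}\le\sum_{j\in J_k}\theta_j\mathbf 1\{\theta_j<b\}$. Hence

$$\mathbf E[A']\le\sum_ks^{-k}\,km\,\eta(1-a)\le1.$$

The sum $A$ is at most $4/3$ times its largest term. Therefore

$$\Pr[A\ge t]\le\sum_{k:\,s^{-k}\ge3t/4}s^k\le\frac{16}{9t}<\frac2t.$$

By Markov's inequality, $\Pr[w\ge t]\le\Pr[A\ge t/2]+\Pr[A'\ge t/2]\le6/t$. Thus $\mathrm{PP}\le6$, and $n$ is arbitrary. ∎

## C General Valuations

**Lemma 5.** Under Assumption 2, for disjoint $S,T\subseteq[d]$ and every experiment $\sigma$,

$$L^S_\sigma\le L_\sigma^{S\cup T}\le L_\sigma^S+w_T.$$

*Proof.* The first inequality holds because regrets are nonnegative.

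For the second, fix the type and $\varepsilon>0$. Let $\tau\in\hat\Sigma$ be $\varepsilon$-optimal for the tasks $T$ at the prior. After the signal from $\sigma$, let the agent run an $\varepsilon$-optimal experiment for the tasks $S$, reach belief $\hat\mu$, and then run $\tau$. By Assumption 2 this plan is feasible, and it costs at most the expected sum of the two costs. Since $\mathbf E[\hat\mu]=D$, concavity gives $\mathbf E[C(\tau,\hat\mu)]\le C(\tau,D)$.

Regret is concave in the belief, so additional signals do not raise its expectation. The final expected regret on $S$ is thus at most that at $\hat\mu$. The final expected regret on $T$ is at most that from observing $\tau$ alone. The total loss is at most $L_\sigma^S+w_T+2\varepsilon$. ∎

Let $\delta(\theta)=\min_jw_{[d]\setminus\{j\}}(\theta)$. By Lemma 5,

$$0\le L_\sigma-L_\sigma^{\{j^*\}}\le\delta\qquad\text{for every }\sigma.\tag{6}$$

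We bound $\delta$ by a first-passage argument in the manner of Hoffmann-Jørgensen (1974).

**Lemma 6.** $\mathbf E[\delta]\le4\,\mathrm{PP}$.

*Proof.* By Lemma 5, $w_S$ is monotone and subadditive in $S$. Fix $t>0$. Let $E_k$ be the event that $k$ is the first index with $w_{\{1,\dots,k\}}>t$. These events partition $\{w>t\}$, which contains $\{\delta>2t\}$. On $E_k$,

$$\delta\le w_{\{1,\dots,k-1\}}+w_{\{k+1,\dots,d\}}\le t+w_{\{k+1,\dots,d\}}.$$

The last variable is independent of $E_k$ and is at most $w$. Summing over $k$ gives $\Pr[\delta>2t]\le\Pr[w>t]^2$. Therefore

$$\mathbf E[\delta]\le2\int_0^\infty\min\{1,\mathrm{PP}/t\}^2dt=4\,\mathrm{PP}.\qquad∎$$

**Proof of Theorem 4.** If $\mathrm{PP}=0$, then $w=0$ almost surely and all revenues are zero. Otherwise we use the standard discounting argument (see Madarász and Prat, 2017), in the square-root form of Hart and Nisan (2025).

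Let $L$ and $L'$ be the losses of the actual agent and the single-task agent, in either order, coupled through $\theta$. Take a finite menu that includes the null experiment at price zero and earns $r$ from the first agent. Offer it to the second agent with all prices multiplied by $1-\varepsilon$.

Suppose that the first agent chooses $(\sigma,p)$, and that the second chooses the discounted version of $(\sigma',p')$. Then

$$L_\sigma+p\le L_{\sigma'}+p',\qquad L'_{\sigma'}+(1-\varepsilon)p'\le L'_\sigma+(1-\varepsilon)p.$$

Adding these inequalities and using (6), we get

$$\varepsilon(p-p')\le(L_{\sigma'}-L'_{\sigma'})-(L_\sigma-L'_\sigma)\le\delta.$$

By Lemma 6, the discounted menu earns

$$r'\ge(1-\varepsilon)(r-4\,\mathrm{PP}/\varepsilon).$$

If $r>4\,\mathrm{PP}$, the choice $\varepsilon=2\sqrt{\mathrm{PP}/r}$ gives $\sqrt{r'}\ge\sqrt r-2\sqrt{\mathrm{PP}}$. If $r\le4\,\mathrm{PP}$, the same inequality is trivial.

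Taking suprema in the two orders gives

$$\sqrt{\mathrm{OPT}_1}\ge\sqrt{\mathrm{OPT}}-2\sqrt{\mathrm{PP}},\qquad\sqrt{\mathrm{OPT}}\ge\sqrt{\mathrm{DR}}\ge\sqrt{\mathrm{OPT}_1}-2\sqrt{\mathrm{PP}}.$$

Both inequalities of the theorem follow, and so does $\sqrt{\mathrm{OPT}}\le5\sqrt{\max\{\mathrm{PP},\mathrm{DR}\}}$. ∎

**The number of entries.** Let the state consist of $dn$ independent fair bits, divided into $d$ groups of size $n$, and suppose that the agent cannot learn. For each bit $k$ in group $j$, task $j$ has type $k$ with probability $2^{-k}$. That type loses $2^{k+1}$ from a wrong guess of bit $k$. With the remaining probability the task has no stakes.

Charging $2^k$ for bit $k$ earns $dn$. On the other hand,

$$\Pr[w\ge t]\le\sum_{k:\,2^{k+1}\ge t}2^{-k}\le4/t,$$

so a menu with $m$ entries earns at most $4m$. Any constant approximation therefore needs $\Omega(dn)=\Omega(\sum_j|\Theta_j|)$ entries.
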